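# A short proof of the Lorentzian Günther, Bishop and Bishop–Gromov theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the three volume comparison theorems of Ehrlich and Sánchez, with their equality cases, from two applications of the product rule and one linear substitution. The only geometric input is the description of the exponential map by Jacobi fields. We also show that the extra hypothesis in their Bishop–Gromov theorem is necessary, as they expected.

## 1. The theorem and its known proofs

Let $(M,g)$ be a smooth time-oriented Lorentzian manifold of dimension $n=m+1\ge2$ and signature $(-,+,\dots,+)$. Let $Q_c$ be the Lorentzian model space of constant curvature $c$. Fix $p\in M$ and $p_0\in Q_c$, and identify $T_pM$ with $T_{p_0}Q_c$ by a linear isometry.

Let $\Omega\subset T_pM$ be a nonempty, relatively compact, open subset of the future cone, with $r\Omega\subset\Omega$ for $0<r<1$. Suppose that $\exp_p$ is defined on $\Omega$ and maps it diffeomorphically onto $U$. Then $U$ is called *standard for comparison of Lorentzian volumes* (SCLV). We can write
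$$\Omega=\{t\xi:\ \xi\in\Sigma,\ 0<t<\ell(\xi)\},$$
where $\Sigma$ is an open subset of the hyperboloid of future unit timelike vectors. The function $\ell$ is the *cut function*. Put
$$U_0=\exp_{p_0}\Omega,\qquad F=\exp_{p_0}\circ(\exp_p|_\Omega)^{-1}:U\to U_0,$$
$$U^r=\exp_p(r\Omega),\qquad U_0^r=\exp_{p_0}(r\Omega),\qquad V(r)=\frac{\operatorname{vol}U^r}{\operatorname{vol}U_0^r}.$$

The curvature hypotheses concern only the radial geodesics $\gamma(t)=\exp_p(t\xi)$, for $t\xi\in\Omega$:

- **(Sec)** $K(\pi)\ge c$ for every plane $\pi$ containing $\gamma'(t)$.
- **(Ric)** $\operatorname{Ric}(\gamma',\gamma')\ge mc\,g(\gamma',\gamma')=-mc$.

**Theorem 1** (Ehrlich–Sánchez [4, Theorems 2.1–2.3]). *Let $U$ be SCLV at $p$.*

1. *If (Sec) holds and $\exp_{p_0}:\Omega\to U_0$ is a diffeomorphism, then $\operatorname{vol}U\ge\operatorname{vol}U_0$. Equality holds if and only if $F$ is an isometry.*
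2. *If (Ric) holds, then $\operatorname{vol}U\le\operatorname{vol}U_0$. Equality holds if and only if $F$ is an isometry.*
3. *Suppose that (A) $c=0$, or (B) $\ell$ is constant. Let $0<r<R$, where $U^R$ is SCLV and satisfies (Ric). Then $V(r)\ge V(R)$. If equality holds, then $\exp_{p_0}\circ\exp_p^{-1}:U^R\to U_0^R$ is an isometry.*

For $R\le1$, the assumption on $U^R$ in part 3 follows from the same assumption on $U$. For $R>1$, the curvature hypothesis in [4] must be read as holding on $U^R$, as stated here.

### Previous proofs

The Riemannian prototypes are due to Günther [7], Bishop [1] and Gromov [6]. Ehrlich, Jung and Kim [3] treated wedges in globally hyperbolic spacetimes. The proof in [4] uses Rauch's theorem for part 1, scalar Riccati comparison for part 2, Gromov's lemma on ratios of integrals for part 3, and Cartan's theorem for the equality cases.

The shortest alternatives I know are the following.

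- One can use the matrix Riccati comparison theorem of Eschenburg and Heintze [5]. Treude and Grant [11] do this for spacelike hypersurfaces.
- One can make two separate Sturm comparisons, one for the length of a Jacobi field and one for a root of the Jacobian. Lu [8] does this for SCLV sets in Finsler spacetimes; see also [9].
- For the Ricci bound, Wei and Wylie [12, §2] integrate the scalar Riccati inequality against the square of the model sine function.

### What is new

The proof below removes three steps from these arguments.

1. **Günther's inequality needs no argument of its own.** The Jacobi tensor proof of Bishop's inequality already requires a Wronskian computation to show that a certain matrix is symmetric. If the Jacobi tensor is first divided by the model solution, that same computation proves Günther's inequality.
2. **Rigidity does not pass through curvature.** No Cauchy–Schwarz estimate is made, so none has to be analysed. Equality says directly that the two metrics coincide in polar coordinates.
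3. **Gromov's lemma and the separate cases (A) and (B) become one linear substitution.** This substitution also gives the equality case.

No comparison theorem, index form or singular initial condition is used. The individual devices have precedents. The integrating factor $s^2$ is that of [12]. Brocks [2] studies a Riccati equation for a tensor describing the differential of the exponential map. Identity (2) below is of classical Picone type, and for $c=0$ it is akin to the convexity of $|J|^2$ in the Cartan–Hadamard theorem. The contribution is to combine them so that the three steps above disappear.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is an addition: it settles the necessity of (A) or (B), which was left open in [4, §3].

## 2. Two identities

A star denotes the transpose, and inequalities between symmetric matrices are in the sense of quadratic forms.

**Lemma.** *Let $s$ be a smooth function on $[0,b)$, with $s(0)=0$ and $s>0$ elsewhere. Let $E$ and $P$ be smooth real $m\times m$ matrix functions on $[0,b)$, with $E$ symmetric, $P$ invertible, $P(0)=I$ and*
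$$(s^2P')'=-s^2EP.\tag{1}$$
*Put $\psi=\det P$.*

*(a) If $E\le0$, then $\psi$ is nondecreasing.*

*(b) If $\operatorname{tr}E\ge0$, then $\psi$ is nonincreasing.*

*In either case, $\psi\equiv1$ implies $P\equiv I$.*

*Proof.* Put $W=P'P^{-1}$, so that $(\log\psi)'=\operatorname{tr}W$. The product rule and (1) give
$$(s^2P^*WP)'=(P^*\cdot s^2P')'=s^2\big((P')^*P'-P^*EP\big),\tag{2}$$
$$(s^2W)'=(s^2P'\cdot P^{-1})'=-s^2(E+W^2).\tag{3}$$
Both differentiated quantities vanish at $0$. The right side of (2) is symmetric, so $W$ is symmetric.

(a) The right side of (2) is $\ge0$. Hence $W\ge0$, and so $\operatorname{tr}W\ge0$. If $\psi\equiv1$, then $\operatorname{tr}W=0$, which forces $W=0$.

(b) The trace of (3) reads
$$(s^2\operatorname{tr}W)'=-s^2\big(\operatorname{tr}E+\operatorname{tr}(W^*W)\big)\le0.$$
Hence $\operatorname{tr}W\le0$. If $\psi\equiv1$, the left side vanishes, which forces $W=0$.

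Finally, $W=0$ means that $P$ is constant. ∎

## 3. Proof of Theorem 1

### Polar coordinates

Let $s''=cs$, with $s(0)=0$ and $s'(0)=1$. Let $t_c$ be the first positive zero of $s$. Thus $t_c=\pi/\sqrt{-c}$ if $c<0$, and $t_c=\infty$ otherwise.

We use the standard description of the differential of $\exp_p$ [10, Ch. 8]. For $v\perp\xi$, the field $J(t)=d(\exp_p)_{t\xi}(tv)$ is orthogonal to $\gamma'$ and satisfies
$$J''+R(J,\gamma')\gamma'=0,\qquad J(0)=0,\qquad J'(0)=v.$$
Here $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

Identify $\gamma'(t)^\perp$ with the Euclidean space $\xi^\perp$ by parallel transport. Write $J(t)=A(t)v$, and define the symmetric operator $E=R(\cdot,\gamma')\gamma'+cI$. Then
$$A''=(cI-E)A,\qquad A(0)=0,\qquad A'(0)=I.$$
For a unit vector $v\in\xi^\perp$,
$$\langle Ev,v\rangle=c-K(v\wedge\gamma'),\qquad \operatorname{tr}E=\operatorname{Ric}(\gamma',\gamma')+mc.$$
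So (Sec) says that $E\le0$, and (Ric) says that $\operatorname{tr}E\ge0$.

In the model, $E=0$ and $A=sI$. In the coordinates $(t,\xi)$, the two metrics are therefore
$$\exp_p^*g=-dt^2+|A\,d\xi|^2,\qquad \exp_{p_0}^*g_{Q_c}=-dt^2+s^2|d\xi|^2.\tag{4}$$

Put $P=A/s$ on $0<t<\min(\ell(\xi),t_c)$. It is invertible because $\exp_p$ is nonsingular on $\Omega$. Since $A/t$ and $s/t$ extend smoothly to $0$, so does $P$, with $P(0)=I$. Moreover,
$$(s^2P')'=(sA'-s'A)'=sA''-csA=-s^2EP.$$
Thus the Lemma applies on every ray.

### The model domain

In parts 1 and 2 we have $\ell\le t_c$. In part 1, this is because $\exp_{p_0}$ is singular at $t=t_c$. In part 2, the Lemma gives $0<\det A\le s^m$. If $\ell(\xi)>t_c$, it would follow that $\det A(t_c)=0$, although $t_c\xi\in\Omega$.

The map $\exp_{p_0}$ is a diffeomorphism of $\{0<t<t_c\}$ onto its image. It is nonsingular there by (4), and injectivity is clear for $c=0$. For $c\ne0$, the space $Q_c$ is a hyperquadric or a cover of one. In the hyperquadric, $\exp_{p_0}(t\xi)=s'(t)p_0+s(t)\xi$. This point determines $t$, since $s'$ is strictly monotone on $(0,t_c)$, and then it determines $\xi$.

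Let $d\mu=s^m\,dt\,d\xi$, where $d\xi$ now denotes the volume element of the hyperboloid. By (4),
$$\operatorname{vol}U=\int_\Omega\psi\,d\mu,\qquad \operatorname{vol}U_0=\mu(\Omega).\tag{5}$$
Here $\mu(\Omega)<\infty$, because $\mu$ has the bounded density $(s/t)^m$ with respect to Lebesgue measure on the bounded set $\Omega$.

### Parts 1 and 2

The Lemma gives $\psi\ge1$ under (Sec) and $\psi\le1$ under (Ric). Both inequalities now follow from (5).

If the volumes are equal, then $\psi\equiv1$ by continuity, so $P\equiv I$. The two metrics in (4) then coincide, which says that $F$ is an isometry. Conversely, an isometry preserves volume.

### Part 3

Apply the preceding discussion to $R\Omega$. Replace $t$ by the coordinate
$$x=w(t):=\int_0^t s(\tau)^m\,d\tau .$$
Then $d\mu=dx\,d\xi$, and $\rho\Omega=\{0<x<w(\rho\ell(\xi))\}$ for $0<\rho\le R$. The number
$$\theta=\frac{w(r\ell(\xi))}{w(R\ell(\xi))}\in(0,1)$$
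does not depend on $\xi$. This is clear under (B), and under (A) it equals $(r/R)^n$.

Hence $H(x,\xi)=(\theta x,\xi)$ maps $R\Omega$ onto $r\Omega$ and multiplies $\mu$ by $\theta$. By (5),
$$V(r)-V(R)=\frac1{\mu(R\Omega)}\int_{R\Omega}(\psi\circ H-\psi)\,d\mu\ \ge\ 0,$$
because $\psi$ is nonincreasing on each ray.

If equality holds, then $\psi=\psi\circ H$ by continuity. Iterating gives $\psi(x,\xi)=\psi(\theta^kx,\xi)\to1$ as $k\to\infty$. So $\psi\equiv1$ and $P\equiv I$, and the metrics in (4) coincide on $R\Omega$. ∎

### Remark: the local theorem in arbitrary signature

Identity (3) does not use positive definiteness, and it also yields the local result [4, Theorem 5.2]. For a unit vector $\xi$ in any signature, take $c=0$ and $s=t$, so that $\psi$ is the Jacobian of $\exp_p$. Integrating (3) gives first $W=O(t)$ and then
$$\operatorname{tr}W=-\tfrac13\operatorname{Ric}(\xi,\xi)\,t+O(t^2),\qquad \psi=1-\tfrac16\operatorname{Ric}(\xi,\xi)\,t^2+O(t^3),$$
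locally uniformly in $\xi$.

A strict inequality between the Ricci curvatures of two manifolds in the direction $\xi$ therefore gives the opposite strict inequality between their volume elements on a small truncated cone about $\xi$. Adjoin a sufficiently small coordinate ball about the origin. This gives arbitrarily small normal neighbourhoods whose volumes satisfy the same strict inequality.

## 4. Necessity of (A) or (B)

The proof of part 3 still works if $\ell$ is only constant almost everywhere. In that case $H$ maps $R\Omega$ into itself, and its image differs from $r\Omega$ by a null set.

Ehrlich and Sánchez gave numerical examples suggesting that some such hypothesis is needed, but no metric for which monotonicity fails. The next theorem gives such a metric for every other domain with $\sup\ell<t_c$.

**Theorem 2.** *Let $c\ne0$, and let $\Omega\subset T_{p_0}Q_c$ be a nonempty, relatively compact, open, star-shaped subset of the future cone. Suppose that $T:=\sup\ell<t_c$ and that $\ell$ is not almost everywhere constant. Then there is a smooth time-oriented Lorentzian manifold $(M,g)$ and a point $p$, with $T_pM=T_{p_0}Q_c$, such that $\exp_p\Omega$ is SCLV and satisfies (Ric), but $V(r)<V(1)$ for some $r\in(0,1)$.*

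The idea is that dilation changes the relative weights of the directions. We remove volume near $p$ in directions that weigh more in $r\Omega$ than in $\Omega$.

*Proof.* **Step 1: the weights change.** For $0<r\le1$, the function
$$q_r(\xi)=\frac{w(r\ell(\xi))}{\mu(r\Omega)}$$
is a probability density on $\Sigma$. Suppose that $q_{1/k}=q_1$ almost everywhere for all integers $k\ge2$. Then each function $nk^nw(\ell/k)/w(\ell)$ is almost everywhere constant, and so is their limit $\ell^n/w(\ell)$. But
$$\frac{w(t)}{t^n}=\int_0^1\Big(\frac{s(tu)}{tu}\Big)^m u^m\,du$$
is strictly monotone on $(0,t_c)$, because $s(t)/t$ is strictly monotone there when $c\ne0$. So $\ell$ would be almost everywhere constant, a contradiction.

Fix $r<1$ such that $q_r\ne q_1$ in $L^1(\Sigma)$. The difference $q_r-q_1$ has integral zero, so it is positive on a set of positive measure. Hence there is a nonnegative $\eta\in C_c^\infty(\Sigma)$ with
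$$\int_\Sigma\eta\,(q_r-q_1)\,d\xi>0.\tag{6}$$

**Step 2: the metric.** Choose a smooth nondecreasing function $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $0<\varepsilon<T$ and $0<t\le T$, put
$$\beta_\varepsilon(t)=\varepsilon\int_0^t\frac{\chi(\tau/\varepsilon)}{s(\tau)^2}\,d\tau
=\int_0^{t/\varepsilon}\frac{\chi(u)}{u^2}\Big(\frac{\varepsilon u}{s(\varepsilon u)}\Big)^2du .$$
Then $0\le\beta_\varepsilon\le C:=\sup_{0<t\le T}(t/s(t))^2$. By dominated convergence, for each $t\in(0,T]$,
$$\beta_\varepsilon(t)\to a:=\int_1^\infty\chi(u)u^{-2}\,du>0\qquad(\varepsilon\to0).$$

Multiply $\eta$ by a small positive constant, so that $\eta<1$ and
$$\varphi=\frac{1-(1-\eta)^{1/m}}{a}$$
satisfies $0\le C\varphi\le\frac12$. Extend $\varphi$ by zero to the whole hyperboloid. Regard $D=\{0<t<T\}$ as an open subset of $Q_c$, and define on it
$$g=-dt^2+s^2f^2|d\xi|^2,\qquad f=1-\varphi(\xi)\beta_\varepsilon(t)\in[\tfrac12,1].$$

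This is the model metric outside the compact set $\{\varepsilon\le t\le T,\ \xi\in\operatorname{supp}\varphi\}$, which does not contain $p_0$. Let $N$ be a connected open neighbourhood of $p_0$ disjoint from that set, and give $N$ the model metric. We obtain a smooth time-oriented Lorentzian metric on $M=D\cup N$. Take $p=p_0$. The $t$-curves are still unit-speed geodesics from $p$. Thus $\exp_p=\exp_{p_0}$ on $\Omega$, and $\exp_p\Omega$ is SCLV.

**Step 3: curvature and volume.** Let $X$ be a $t$-independent vector field tangent to the hyperboloid. Koszul's formula gives
$$\nabla_{\partial_t}X=\frac{(sf)'}{sf}\,X,$$
so $X/(sf)$ is parallel along the rays. Since $f=1$ for $t\le\varepsilon$, it follows that $A=sfI$ and $P=fI$. By (1),
$$s^2fE=-(s^2f')'I=\varphi(\xi)\,\chi'(t/\varepsilon)\,I\ \ge\ 0.$$
Hence (Ric) holds.

As $\varepsilon\to0$, the function $\psi=f^m$ converges boundedly to $(1-a\varphi)^m=1-\eta$. Therefore, by (5) and (6),
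$$V(1)-V(r)\longrightarrow\int_\Sigma\eta\,(q_r-q_1)\,d\xi>0.$$
Any sufficiently small $\varepsilon$ gives the required example. ∎

These examples satisfy the radial hypothesis of Theorem 1. No bound on their Ricci curvature in non-radial directions is claimed.
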